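\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the gradient-based error bound\\ for ridge approximation of vector-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector-valued function of many Gaussian parameters can be approximated by a ridge function whose mean-squared error is at most a sum of trailing eigenvalues computed from the Jacobian. Zahm, Constantine, Prieur and Marzouk derived this theorem from the Gaussian Poincar\'e inequality and the Eckart--Young theorem. We give a one-page proof that uses neither. The discarded parameters are rotated through a full turn against an independent copy, and Parseval's identity is applied in the angle. The error bound then reduces to the inequality $|i^k-1|^2\le 2k^2$ for integers $k$. The proof covers all projectors, all non-singular covariances and all Euclidean output norms at once, and it gives the sharp constant.
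\end{abstract}

\noindent\textbf{Key words.} Dimension reduction, active subspace, ridge approximation, Poincar\'e inequality, Gaussian rotation, Parseval's identity.

\smallskip
\noindent\textbf{AMS subject classifications.} 41A30, 41A63, 60E15

\section{Introduction}

Computational models often have far more uncertain parameters than an approximation scheme can handle. A common remedy is to keep a few linear combinations of the parameters and average over the rest. One must then decide which combinations to keep and estimate what the averaging costs.

For scalar outputs, the active subspace method \cite{CDW} answers both questions with the second moment matrix of the gradient. Zahm, Constantine, Prieur and Marzouk \cite{ZCPM} treated vector-valued outputs and arbitrary non-singular Gaussian input measures. Their main theorem bounds the error for every projector and identifies a projector that minimizes the bound. It has since been carried over to infinite-dimensional spaces \cite{LOCG} and applied to stochastic differential equations \cite{ZLM}. Bounds for non-Gaussian inputs are studied in \cite{PWW}.

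The proof in \cite{ZCPM} freezes the retained parameters and quotes the Gaussian Poincar\'e inequality for the others. Later treatments do the same; see \cite[Appendix C.4]{LOCG} and \cite[Appendix F]{TV}. The quoted inequality is itself the case of the theorem in which the output is scalar and no parameter is retained. It therefore contains the analytic difficulty, and a complete proof has to establish it as well.

\subsection{Contribution}

We prove the whole theorem directly. In the notation of Section \ref{sec:main}, it states that
\begin{equation}\label{eq:main}
 \|f-\E_\mu(f|\sigma(P))\|_{\mathcal H}^2\le \trace\big(\Sigma(I_d-P^T)H(I_d-P)\big)
\end{equation}
for every projector $P$, and that the minimum of the right-hand side over projectors of rank $r$ is $\lambda_{r+1}+\dots+\lambda_d$, attained at an explicit spectral projector.

The proof rests on one observation. Rotate the discarded Gaussian parameters against an independent copy, so that the output of $f$ traces a random closed curve. The left-hand side of \eqref{eq:main} is half the mean-squared length of a chord spanning a quarter turn. The right-hand side dominates the mean-squared speed. Parseval's identity compares the two. Besides that identity, we use only the rotation invariance of the standard Gaussian measure, Tonelli's theorem, basic properties of conditional expectation, and the spectral theorem for symmetric matrices.

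The individual ingredients are known. The closest earlier argument is that of Maurey and Pisier \cite{Pisier}, recently revisited by Bobkov and Volzone \cite{BV}, and the rotation is taken from it. That argument follows only a quarter of the circle and yields the Poincar\'e inequality with constant $\pi^2/8$, which is not enough for \eqref{eq:main}. The comparison of chords with speed is a Wirtinger-type inequality from the geometry of closed curves \cite{Luko,ACFGH}. The minimization uses the dimension count behind the Courant--Fischer theorem \cite[Section 4.2]{HJ} and amounts to Fan's trace principle \cite{Fan}. Our contribution is to combine the rotation with the chord inequality, which removes the factor $\pi^2/8$ at no extra cost. We are not aware of an earlier use of this combination, either for \eqref{eq:main} or for the Gaussian Poincar\'e inequality.

Section \ref{sec:main} states the results. Section \ref{sec:contrast} compares the argument with earlier proofs, and Section \ref{sec:examples} applies it to two examples. Appendix \ref{sec:proofs} contains the proofs.

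\section{Dimension reduction by rotation of the discarded parameters}\label{sec:main}

Let $\mu=\mathcal N(m,\Sigma)$ be a Gaussian measure on $\R^d$ with $\Sigma$ non-singular. Let $V=\R^n$ carry the norm $\|v\|_V^2=v^TR_Vv$, where $R_V$ is symmetric positive definite, and put $\mathcal H=L^2(\mu;V)$. We fix a continuously differentiable $f\in\mathcal H$ with Jacobian $\nabla f(x)\in\R^{n\times d}$. As in \cite{ZCPM}, we set
\begin{equation}\label{eq:H}
 H=\int (\nabla f)^TR_V(\nabla f)\dd\mu,
 \qquad\text{so that}\qquad
 w^THw=\int\|\nabla f\,w\|_V^2\dd\mu\quad(w\in\R^d).
\end{equation}
The integral is assumed to be finite, but see Remark \ref{rem:infinite}.

A projector is any matrix $P\in\R^{d\times d}$ with $P^2=P$; it may be oblique. The conditional expectation $\E_\mu(f|\sigma(P))$ is the best approximation of $f$ in $\mathcal H$ by a ridge function $x\mapsto g(Px)$. We denote the squared error and its proposed bound by
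\[
 e(P)=\|f-\E_\mu(f|\sigma(P))\|_{\mathcal H}^2,
 \qquad
 B(P)=\trace\big(\Sigma(I_d-P^T)H(I_d-P)\big).
\]
Orthogonality and unit length in the parameter space always refer to $\langle x,y\rangle=x^T\Sigma^{-1}y$.

\subsection{Chords of a closed curve}

The only analytic estimate we need is deterministic and concerns functions of one variable. It is a special case of an inequality in \cite{ACFGH}. A proof is included in Appendix \ref{proof:chord}.

\begin{proposition}\label{prop:chord}
Every continuously differentiable $2\pi$-periodic function $\varphi:\R\to V$ satisfies
\begin{equation}\label{eq:chord}
 \int_0^{2\pi}\|\varphi(\theta+\tfrac\pi2)-\varphi(\theta)\|_V^2\dd\theta
 \le 2\int_0^{2\pi}\|\varphi'(\theta)\|_V^2\dd\theta .
\end{equation}
\end{proposition}

\subsection{Rotation-based upper bound for the error}

Let $P$ be a projector of rank $r$. Call an orthonormal basis $u_1,\dots,u_d$ \emph{adapted} to $P$ if $u_{r+1},\dots,u_d$ span $\Ker P$. Such a basis exists by the Gram--Schmidt process. The matrix $U=[u_1\cdots u_d]$ satisfies $U^T\Sigma^{-1}U=I_d$, that is, $\Sigma=UU^T$. Substituting this in the trace gives
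\begin{equation}\label{eq:trace}
 B(P)=\sum_{j=1}^d (u_j-Pu_j)^TH(u_j-Pu_j)\ \ge\ \sum_{j>r}u_j^THu_j ,
\end{equation}
because every term is non-negative and $Pu_j=0$ for $j>r$. Equality holds when $P$ is orthogonal, since then $Pu_j=u_j$ for $j\le r$.

The next proposition shows that the smaller quantity in \eqref{eq:trace} already bounds the error. It is proved in Appendix \ref{proof:bound}.

\begin{proposition}\label{prop:bound}
For every projector $P$ of rank $r$ and every basis adapted to $P$,
\begin{equation}\label{eq:bound}
 e(P)\le\sum_{j>r}u_j^THu_j\le B(P).
\end{equation}
\end{proposition}

This gives \eqref{eq:main}, the bound of \cite[Section 2.2]{ZCPM}. The case $n=1$ is the subspace Poincar\'e inequality of that paper, and the case $n=1$, $P=0$ is the Gaussian Poincar\'e inequality. Both are consequences of the proof, and neither is used in it.

\begin{remark}\label{rem:infinite}
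The proof does not need $H$ to be finite. If $w^THw$ is read as the integral in \eqref{eq:H} and $B(P)$ as the first sum in \eqref{eq:trace}, then \eqref{eq:bound} holds in $[0,\infty]$ for every continuously differentiable $f\in\mathcal H$.
\end{remark}

\subsection{Minimization over projectors}

The matrix $\Sigma H$ is self-adjoint and positive semidefinite for $\langle\cdot,\cdot\rangle$. Hence there are an orthonormal basis $v_1,\dots,v_d$ and numbers $\lambda_1\ge\dots\ge\lambda_d\ge0$ with $Hv_j=\lambda_j\Sigma^{-1}v_j$. The following is the result of \cite[Section 2.3]{ZCPM}. Appendix \ref{proof:min} deduces it from \eqref{eq:trace}.

\begin{proposition}\label{prop:min}
Let $H$ be any symmetric positive semidefinite matrix and let $0\le r\le d$. The minimum of $B(P)$ over all projectors of rank $r$ equals $\sum_{j>r}\lambda_j$. It is attained at the orthogonal projector
\[
 P_r=\Big(\sum_{j\le r}v_jv_j^T\Big)\Sigma^{-1}.
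\]
\end{proposition}

Propositions \ref{prop:bound} and \ref{prop:min} together form the main theorem of \cite{ZCPM}. In particular,
\[
 \|f-\E_\mu(f|\sigma(P_r))\|_{\mathcal H}^2\le\lambda_{r+1}+\dots+\lambda_d .
\]

\section{Contrast with earlier proofs}\label{sec:contrast}

The argument in \cite[Appendices A.1--A.5]{ZCPM} takes the Gaussian Poincar\'e inequality as given and then proceeds in five steps. It shows that the ridge space depends only on $\Ker P$, and it computes the conditional expectation for orthogonal projectors. It proves the subspace inequality for orthogonal projectors and then for oblique ones. It reduces vector outputs to scalar ones, and it minimizes the bound with the Eckart--Young theorem. Here the single line \eqref{eq:trace} takes care of oblique projectors and also drives the minimization. The rotation deals with the conditioning and the vector output together.

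The larger saving is that no separate proof of the Poincar\'e inequality has to be added. The standard proofs require the following.

\begin{itemize}
\item The Hermite expansion \cite{Chernoff} needs the completeness of the Hermite polynomials. It also needs a Gaussian integration by parts, justified for a function whose growth is controlled only in $L^2$.

\item The proof in \cite[Theorem 3.20]{BLM} needs the Efron--Stein inequality, the central limit theorem, and a reduction to smooth compactly supported functions.

\item The interpolation proof, as in \cite[Proposition 13.8]{BSS}, first establishes a covariance identity. This takes a differentiation under the expectation and a Gaussian integration by parts. An approximation step is then needed to reach the generality of \eqref{eq:main}.

\item The Cauchy--Schwarz method \cite{Chen,Cacoullos} is the most elementary of the four. It has two stages: a weighted estimate on the real line, and a passage from one variable to several by tensorization or a martingale decomposition.
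\end{itemize}

The present proof has no tensorization, no Gaussian integration by parts and no approximation step. It does use an orthogonal expansion, namely the ordinary Fourier series of a continuously differentiable function on the circle. This expansion is applied to each realization separately, where no question of growth or integrability arises. Expectations are taken only afterwards, and only of the two non-negative sides of \eqref{eq:chord}.

\section{Illustrations}\label{sec:examples}

The proof also shows how much the bound loses. Let $P$ be orthogonal, and let $c_k$ be the Fourier coefficients of the random curve $\varphi$ defined in \eqref{eq:curve}. Taking expectations in the identities \eqref{eq:parseval}, exactly as in Appendix \ref{proof:bound}, gives
\begin{equation}\label{eq:exact}
 e(P)=\sum_{k\in\mathbb Z}\tfrac12|i^k-1|^2\;\E\|c_k\|_V^2,
 \qquad
 B(P)=\sum_{k\in\mathbb Z}k^2\;\E\|c_k\|_V^2 .
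\end{equation}
This explains two computations in \cite[Section 5.1]{ZCPM}.

\subsection{Linear functions}
If $f$ is linear, then $\varphi$ contains only the frequencies $0$ and $\pm1$. The weights in the two sums in \eqref{eq:exact} agree at these frequencies, so $e(P)=B(P)$. The constant in \eqref{eq:main} therefore cannot be lowered.

\subsection{Quadratic forms}
Let $\mu=\mathcal N(0,I_d)$ and $f(x)=\frac12x^TAx$ with $A$ symmetric, and let $P$ commute with $A$. Then $f$ has no cross terms between retained and discarded parameters, so $\varphi$ contains only the frequencies $0$ and $\pm2$. At $k=\pm2$ the weights are $2$ and $4$, which gives $e(P)=\frac12B(P)$.

\section{Conclusions}

The error bound of \cite{ZCPM} is the average of an inequality for closed curves over a family of Gaussian ellipses parallel to $\Ker P$. Its minimization follows from a suitable choice of basis of the same kernel. This gives a self-contained proof under the original hypotheses and with the original constant.

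The method relies on the invariance of two independent Gaussian vectors under rotation. It therefore does not replace the conditional Poincar\'e inequalities used for non-Gaussian inputs in \cite{PWW}.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:chord}}\label{proof:chord}

Extend the norm to $\mathbb C^n$ by $\|v\|_V^2=v^*R_Vv$, and let $c_k=\frac1{2\pi}\int_0^{2\pi}\varphi(\theta)e^{-ik\theta}\dd\theta$. The continuous periodic functions $\varphi(\cdot+\frac\pi2)-\varphi$ and $\varphi'$ have Fourier coefficients $(i^k-1)c_k$ and $ikc_k$. Parseval's identity gives
\begin{equation}\label{eq:parseval}
\begin{aligned}
 \frac1{2\pi}\int_0^{2\pi}\|\varphi(\theta+\tfrac\pi2)-\varphi(\theta)\|_V^2\dd\theta&=\sum_{k\in\mathbb Z}|i^k-1|^2\,\|c_k\|_V^2,\\
 \frac1{2\pi}\int_0^{2\pi}\|\varphi'(\theta)\|_V^2\dd\theta&=\sum_{k\in\mathbb Z}k^2\,\|c_k\|_V^2 .
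\end{aligned}
\end{equation}
The number $|i^k-1|^2$ is $0$ for $k=0$, is $2$ for $|k|=1$, and is at most $4$ otherwise. Hence it never exceeds $2k^2$. \qed

\subsection{Proof of Proposition \ref{prop:bound}}\label{proof:bound}

The second inequality is \eqref{eq:trace}. For the first, put $U_1=[u_1\cdots u_r]$ and $U_2=[u_{r+1}\cdots u_d]$. Let $\xi\in\R^r$ and $\eta,\zeta\in\R^{d-r}$ be independent standard Gaussian vectors, and define
\[
 \eta_\theta=\eta\cos\theta+\zeta\sin\theta,\qquad
 \zeta_\theta=-\eta\sin\theta+\zeta\cos\theta,
\]
\begin{equation}\label{eq:curve}
 X_\theta=m+U_1\xi+U_2\eta_\theta,\qquad \varphi(\theta)=f(X_\theta).
\end{equation}
Then $X_0\sim\mu$ because $UU^T=\Sigma$, and every realization of $\varphi$ is continuously differentiable and $2\pi$-periodic.

Both $\eta_{\theta+\pi/2}$ and $\frac{\mathrm d}{\mathrm d\theta}\eta_\theta$ equal $\zeta_\theta$. So the two integrands in \eqref{eq:chord} are fixed continuous functions of $(\xi,\eta_\theta,\zeta_\theta)$. By rotation invariance, the law of this triple does not depend on $\theta$. Taking expectations in \eqref{eq:chord} and using Tonelli's theorem, we obtain
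\begin{equation}\label{eq:key}
 \E\|\varphi(\tfrac\pi2)-\varphi(0)\|_V^2\le 2\,\E\|\varphi'(0)\|_V^2 .
\end{equation}
It remains to identify the two sides.

On the right, $\varphi'(0)=\nabla f(X_0)U_2\zeta$. Since $\zeta$ is standard Gaussian and independent of $X_0$,
\[
 \E\|\varphi'(0)\|_V^2=\sum_{j>r}\E\|\nabla f(X_0)u_j\|_V^2=\sum_{j>r}u_j^THu_j .
\]

On the left, note that $PX_0=Pm+PU_1\xi$. The matrix $PU_1$ is injective, because the span of $u_1,\dots,u_r$ meets $\Ker P$ only at $0$. Thus conditioning on $PX_0$ is the same as conditioning on $\xi$. Given $\xi$, the square-integrable vectors
\[
 \varphi(0)=f(m+U_1\xi+U_2\eta)\quad\text{and}\quad\varphi(\tfrac\pi2)=f(m+U_1\xi+U_2\zeta)
\]
are independent and identically distributed, with common conditional mean $G=\E(f(X_0)|PX_0)$. Subtract $G$ from both and expand the square. The cross term has mean zero, so
\[
 \E\|\varphi(\tfrac\pi2)-\varphi(0)\|_V^2=2\,\E\|f(X_0)-G\|_V^2=2\,e(P).
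\]
Inequality \eqref{eq:key} is therefore the first inequality in \eqref{eq:bound}. \qed

\subsection{Proof of Proposition \ref{prop:min}}\label{proof:min}

We have $P_rv_j=v_j$ for $j\le r$ and $P_rv_j=0$ for $j>r$. So $P_r$ is an orthogonal projector of rank $r$, the basis $(v_j)$ is adapted to it, and \eqref{eq:trace} gives $B(P_r)=\sum_{j>r}v_j^THv_j=\sum_{j>r}\lambda_j$.

Now let $P$ be any projector of rank $r$. For $j=r+1,\dots,d$ in turn, choose a unit vector $u_j\in\operatorname{span}(v_1,\dots,v_j)$ that lies in $\Ker P$ and is orthogonal to $u_{r+1},\dots,u_{j-1}$. This is possible because we impose $r+(j-r-1)=j-1$ linear conditions on a space of dimension $j$. These $d-r$ vectors span $\Ker P$, so they extend to a basis adapted to $P$. By \eqref{eq:trace},
\[
 B(P)\ge\sum_{j>r}u_j^THu_j=\sum_{j>r}\sum_{\ell\le j}\lambda_\ell\langle u_j,v_\ell\rangle^2\ge\sum_{j>r}\lambda_j ,
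\]
since $\lambda_\ell\ge\lambda_j$ for $\ell\le j$ and $\sum_{\ell\le j}\langle u_j,v_\ell\rangle^2=1$. \qed

\end{document}
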